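\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Peaks and Pinnacle Sets in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A peak of a labeled graph is a vertex whose label exceeds those of its neighbors, and the labels of the peaks form the pinnacle set. For permutations, where the graph is a path, these objects have been enumerated in detail. We obtain sharp exponential counts for the $d$-dimensional cube, and for all connected regular graphs of large degree $d$ with small codegrees and polynomially bounded diameter. Among the labelings of such a graph on $N$ vertices, the proportion with a single peak is $\exp(-(\pi^2/6+o(1))N/d)$. More generally, the proportion with $k$ peaks is governed by an explicit dilogarithm, with a phase transition at $k=(2\log 2)N/d$ when the graph is bipartite. The most frequent pinnacle set consists of the largest $(\log 2+o(1))N/d$ labels, and its frequency is $\exp(-(\pi^2/12+o(1))N/d)$.
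\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph whose vertex set $V$ has $N$ elements. A \emph{labeling} of $G$ is a bijection $w:V\to[N]$. A \emph{peak} of $w$ is a vertex whose label is larger than the label of each of its neighbors, and the \emph{pinnacle set} of $w$ is
\[
\Pin(w)=\{w(v): v\text{ is a peak of }w\}.
\]
Let $p_S(G)$ be the number of labelings with pinnacle set $S$, and let $c_k(G)$ be the number with exactly $k$ peaks.

\begin{example}
A labeling of the $4$-cycle has two peaks exactly when $3$ and $4$ are opposite. Thus $c_1=p_{\{4\}}=16$ and $c_2=p_{\{3,4\}}=8$.
\end{example}

When $G$ is a path, these are the peaks and pinnacles of a permutation, apart from a convention about the two ends. Billey, Burdzy, and Sagan \cite{BBS} counted permutations by peak set. Davis, Nelson, Petersen, and Tenner \cite{DNPT} introduced pinnacle sets, and asked how many permutations have a given one and which one occurs most often. Formulas and fast recurrences followed \cite{DHHIN,Fang}, and both notions were extended to graphs \cite{BCHLW,DEHIMO}. We study the following counting problems.

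\begin{question}\label{q:k}
How many labelings of $G$ have exactly $k$ peaks? In particular, how many have only one?
\end{question}

\begin{question}\label{q:S}
Which set $S$ maximizes $p_S(G)$, and how large is the maximum?
\end{question}

Our main example is the $d$-dimensional cube $Q_d$. A uniformly random labeling of $Q_d$ is the basic model of a rugged fitness landscape \cite{KL}, and the labelings with one peak are the instances on which local search always succeeds \cite{Tovey}. The number of peaks has mean $2^d/(d+1)$ and is asymptotically normal \cite{BR}. Its large deviations were computed in dimension one by Majumdar and Martin \cite{MM}. Labelings with one peak are also known as \emph{successive vertex orderings}. There are exact expressions for their number \cite{AEL,FHPTZ}, although computing it is hard in general \cite{ASS}, and their geometry on grids and trees was studied by Burdzy and Pal \cite{BP}. To our knowledge, the exponential rate of $c_1(Q_d)/N!$ has not been determined before.

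The answers turn out to depend very little on the graph.

\begin{defn}
A sequence of connected $d$-regular graphs with $d\to\infty$ is \emph{locally sparse} if any two distinct vertices have at most $\sqrt d$ common neighbors, and the diameter is at most $d^{O(1)}$.
\end{defn}

Examples include the cubes, the Hamming graphs over a fixed alphabet, and the tori $(\mathbb Z/L\mathbb Z)^D$ with $D\to\infty$ and $3\le L\le D^{O(1)}$. Throughout, $G$ runs through a locally sparse sequence, and
\[
n=N/d .
\]
Thus a typical labeling has about $n$ peaks.

\begin{thm}[Labelings with one peak]\label{thm:one}
We have
\[
c_1(G)=N!\,\exp\bigl(-(\pi^2/6+o(1))\,n\bigr).
\]
\end{thm}

This is the extreme case of our answer to Question~\ref{q:k}. Let $\Li_2(y)=\sum_{j\ge1}y^j/j^2$ be the dilogarithm, and for $x\ge0$ set
\[
I(x)=\sup_{0<z<2}\bigl(x\log z+\Li_2(1-z)\bigr).
\]
For $0<x<2\log2$, the supremum is attained where $x=z\log z/(z-1)$. We have $I(0)=\pi^2/6$ and $I(1)=0$, while $I(x)=x\log2-\pi^2/12$ for all $x\ge2\log 2$.

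\begin{thm}[Labelings with $k$ peaks]\label{thm:k}
Suppose that $k\ge1$ and $k/n\to x<\infty$. Then
\[
c_k(G)\le N!\,\exp\bigl(-(I(x)+o(1))\,n\bigr).
\]
Equality holds if $x\le 2\log2$. If $G$ is bipartite, then equality holds for every $x$.
\end{thm}

So on the cube the rate is strictly convex up to $x=2\log2$ and linear afterward. Our answer to Question~\ref{q:S} is the following. Write $T_k=\{N-k+1,\dots,N\}$.

\begin{thm}[The most frequent pinnacle sets]\label{thm:S}\
\begin{enumerate}
\item[(a)] If $k\ge1$ and $k/n\to x\in[0,1]$, then
\[
\max_{|S|=k}p_S(G)=p_{T_k}(G)=N!\,\exp\bigl(-(x^2/2+\Li_2(e^{-x})+o(1))\,n\bigr).
\]
\item[(b)] Over all sets $S$,
\[
\max_S p_S(G)=N!\,\exp\bigl(-(\pi^2/12+o(1))\,n\bigr),
\]
and every maximizing set has $(\log2+o(1))n$ elements.
\end{enumerate}
\end{thm}

Section~\ref{sec:growth} recasts a random labeling as a growth process. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclude} lists some problems that we leave open. Two remarks place the work in context.

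\begin{rem}[The threshold]
Sollich, Majumdar, and Bray \cite{SMB} weighted each peak by a factor $z$. They found a transition at $z=2$ on the complete bipartite graph, and they analyzed the corresponding transition on regular trees, including the limit of large degree. The value $2$ in the definition of $I$ is therefore theirs. The complete bipartite graph also shows that some hypothesis on common neighbors is needed here: a labeling of $K_{d,d}$ has one peak with probability tending to $1/2$.
\end{rem}

\begin{rem}[Methods]
Our upper bounds use two known ideas. Conditioning on a small random sample weakens correlations \cite{Montanari,RT}. Mean-field approximations are valid when the relevant fields lie near a small net \cite{CD}, and such a net can be built from the spectrum \cite{BM}. We prove the versions that we need. They reduce the problem to an inequality on $G$, which we then solve with an explicit potential made of dilogarithms.
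\end{rem}

\section{Labelings as growth processes}\label{sec:growth}

\subsection{Preliminaries}

For functions $g,g':V\to\mathbb R$, let $\av g$ be the average of $g$, and put $\av{g,g'}=\av{gg'}$ and $\|g\|=\av{g^2}^{1/2}$. Operations on functions are pointwise. Let $(Pg)(v)$ be the average of $g$ over the neighbors of $v$. The operator $P$ is symmetric, preserves averages, and does not increase $\|\cdot\|$. We will often use
\[
h(r)=r\log r-r+1\ge0 .
\]

\begin{lemma}[Consequences of sparsity]\label{lem:sparse}
We have $\tr P^4\le 2n/\sqrt d$, and every ball of radius $2$ has at least $d^{3/2}/2$ vertices. In particular, $n\ge\sqrt d/2$ and $\log N=o(n)$.
\end{lemma}

\begin{proof}
The rows of $P^2$ sum to $1$. Its diagonal entries are $1/d$ and its other entries are at most $d^{-3/2}$. Hence $\tr P^4=\sum_{u,v}P^2(u,v)^2\le N(d^{-2}+d^{-3/2})$. There are $d(d-1)$ paths of length $2$ from a given vertex, and at most $\sqrt d$ of them share an endpoint. Finally, $N=nd\le4n^3$.
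\end{proof}

The next lemma holds for every graph. Its analogue for permutations is in \cite{DNPT}.

\begin{lemma}[Raising pinnacles]\label{lem:raise}
If $|S|=k$, then $p_S(G)\le p_{T_k}(G)$.
\end{lemma}

\begin{proof}
Suppose that $s\in S$, $s<N$, and $s+1\notin S$. If $\Pin(w)=S$, then the vertices labeled $s$ and $s+1$ are not adjacent. Exchanging these labels therefore preserves the peaks. This gives an injection into the labelings with pinnacle set $(S\setminus\{s\})\cup\{s+1\}$. Repeat until the set is $T_k$.
\end{proof}

\subsection{A Poisson description}

Let \emph{points} arrive at each vertex at rate $1/d$, as independent Poisson processes, and call this law $\PP$. List the vertices in the order in which they first receive a point, and label them $N,N-1,\dots,1$. This produces a uniformly random labeling $w$. It is independent of the sequence of arrival times, and of which points are the first at their vertices.

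Let $f_t(u)=1$ if neither $u$ nor any of its neighbors has received a point by time $t$, and let $f_t(u)=0$ otherwise. A point at $u$ at time $t$ is a \emph{peak point} if $f_{t-}(u)=1$. Let $K_t$ count the peak points up to time $t$. Peak points correspond exactly to peaks of $w$, so $K_\infty=|\Pin(w)|$.

\begin{lemma}[A supermartingale]\label{lem:super}
Suppose that $y,c,\lambda\ge0$ and $y+c\le1-e^{-\lambda}$. Then
\[
(1+y)^{K_t}\exp\Bigl(\lambda n\av{f_t}+cn\int_0^t\av{f_s}\,ds\Bigr)
\]
is a supermartingale under $\PP$.
\end{lemma}

\begin{proof}
Put $\mu=1-e^{-\lambda}$. A point at $u$ lowers $n\av f$ by at least $Pf(u)$. It therefore multiplies the expression by at most
\[
(1+yf(u))e^{-\lambda Pf(u)}\le(1+yf(u))(1-\mu Pf(u))\le1+yf(u)-\mu Pf(u).
\]
Summing over $u$, the relative rate of growth is at most $n(y+c-\mu)\av f\le0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

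Let $\mathcal E$ be an event that depends only on $w$, and write $\PP(\mathcal E)=e^{-Rn}$. We want to bound $R$ from below, so we may pass to a subsequence and assume that $R\le C$ for a constant $C$. Let $\QQ=\PP(\,\cdot\mid\mathcal E)$. In this section, $\EE$ denotes expectation under $\QQ$. Jensen's inequality gives
\begin{equation}\label{eq:entropy}
\EE W\le Rn+\log\EE_\PP e^W
\end{equation}
for every integrable random variable $W$.

\subsection{Conditioning on a sample}

Fix a time $T$ and an integer $M\ge3$. Give each point an independent uniform color from $\{0,\dots,M-1\}$. Under $\QQ$, the colors remain independent of the uncolored process, and the sequence of arrival times has the same law as under $\PP$.

Let $Y$ record the points of color $0$ in $[0,T]$. Let $\nu^i_t(u)$ be $d$ times the number of points of color $i$ at $u$ up to time $t$. Thus $P\nu_t^i(v)$ counts the points of color $i$ at the neighbors of $v$. For $t\le T$, define
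\[
a_t=\EE\Bigl[\sum_{i\ge1}\nu^i_t\Bigm|Y\Bigr]\qquad\text{and}\qquad\Lambda_t=Pa_t .
\]
Then $\EE\av{a_t}=(1-1/M)t$. The function $t\mapsto a_t(u)$ is nondecreasing, and it is Lipschitz with constant $1/\PP(\mathcal E\mid Y)$. We write $\dot a_t$ for its derivative.

Our first goal is to show that, given $Y$, the probability that $f_t(u)=1$ is close to the Poisson prediction $e^{-\Lambda_t(u)}$. Set
\[
\omega(s)=\inf_{\lambda>0}\,(C+Te^\lambda s)/\lambda .
\]
This function is nondecreasing and tends to $0$ as $s\to0$.

\begin{lemma}[Small sets receive few points]\label{lem:UI}
Let $J$ be a set of colors, and let $g:V\to[0,1]$ be determined by the points whose colors are not in $J$. For $t\le T$, we have $\EE\av{g,\sum_{i\in J}\nu^i_t}\le\omega(\EE\av g)$. Consequently, for every $\ell>0$,
\begin{equation}\label{eq:UI}
\EE\av{a_t\one_{a_t>\ell}}\le\omega(T/\ell)\qquad\text{and}\qquad\EE\av{\Lambda_t\one_{\Lambda_t>\ell}}\le\omega(T/\ell).
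\end{equation}
\end{lemma}

\begin{proof}
Let $W=\lambda n\av{g,\sum_{i\in J}\nu_t^i}-(|J|/M)\,tn\av{e^{\lambda g}-1}$. The colors are independent Poisson processes under $\PP$, so $\EE_\PP e^W=1$. Apply \eqref{eq:entropy} and use $e^{\lambda g}-1\le e^\lambda g$. For \eqref{eq:UI}, take $J=\{1,\dots,M-1\}$, with $g=\one_{a_t>\ell}$ or $g=P\one_{\Lambda_t>\ell}$. In both cases $g$ is determined by $Y$, and $\EE\av g\le T/\ell$.
\end{proof}

\begin{lemma}[There are few averaged functions]\label{lem:net}
Fix $0<\eta<1$. There is a set $\mathcal G$ of functions $V\to[-1,1]$, with $\log|\mathcal G|=o(n)$, such that whenever $|\xi|\le1$, some $g\in\mathcal G$ satisfies $\|P\xi-g\|\le4\eta$.
\end{lemma}

\begin{proof}
The eigenvectors of $P$ whose eigenvalues exceed $\eta$ in absolute value span a space of dimension $D\le\eta^{-4}\tr P^4=o(n)$. Each $P\xi$ is within $\eta$ of the unit ball of this space, and that ball is covered by $(3/\eta)^D$ balls of radius $\eta$. Double their radii, and choose one function $P\xi$ from each enlarged ball that contains one.
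\end{proof}

\begin{prop}[Poisson approximation]\label{prop:poisson}
There are numbers $\varepsilon_M\to0$, depending only on $C$ and $T$, such that for each $t\le T$,
\[
\limsup_{d\to\infty}\ \EE\bigl\langle\,\bigl|\EE[f_t\mid Y]-e^{-\Lambda_t}\bigr|\,\bigr\rangle\le\varepsilon_M .
\]
\end{prop}

\begin{proof}
We omit the subscript $t$. Put $X^i=P\nu^i$, $\bar a=a/(M-1)$, and $b=P\bar a$. For $i\ge1$, symmetry gives $\bar a=\EE[\nu^i\mid Y]$. We first show that
\begin{equation}\label{eq:replace}
\EE\,|\av{\xi,X^i-b}|\longrightarrow0\qquad(d\to\infty)
\end{equation}
whenever $i\ge 1$, $|\xi|\le1$, and $\xi$ is determined by the points of colors other than $i$.

Take $\mathcal G$ from Lemma~\ref{lem:net}. Condition on the uncolored process and on which points have a color in $\{0,i\}$. Then $n\av{g,\nu^i-\nu^0}$ is a sum of values of $g$ with independent random signs, and the expected number of terms is at most $Tn$. The usual maximal inequality for such sums gives
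\[
\EE\max_{g\in\mathcal G}|\av{g,\nu^i-\nu^0}|\le\sqrt{2T\log(2|\mathcal G|)/n}=o(1).
\]
By conditional Jensen, the same bound holds with $\bar a$ in place of $\nu^i$. Hence $\EE\max_g|\av{g,\nu^i-\bar a}|=o(1)$.

Now choose $g\in\mathcal G$ within $4\eta$ of $P\xi$, and put $\delta=|P\xi-g|/2$. Then $0\le\delta\le1$ and $\av\delta\le2\eta$. Since $\av{\xi,X^i-b}=\av{P\xi,\nu^i-\bar a}$, Lemma~\ref{lem:UI} bounds the left side of \eqref{eq:replace} by
\[
o(1)+2\EE\av{\delta,\nu^i+\bar a}\le o(1)+2\omega(2\eta)+4\eta\ell+2\omega(T/\ell).
\]
Take $\ell=\eta^{-1/2}$ and let $\eta\to0$. This proves \eqref{eq:replace}.

Next let $f^i=\one_{X^i=0}$, and let $\sigma$ be the sign of $\EE[f\mid Y]-e^{-\Lambda}$. We have
\[
\prod_{i\ge1}f^i-e^{-\Lambda}=\sum_{i\ge1}(f^i-e^{-b})\,e^{-(M-1-i)b}\prod_{1\le j<i}f^j .
\]
Moreover, $f^i=1-X^i+(X^i-1)_+$ and $0\le e^{-b}-1+b\le\min(b,b^2)$. Multiply by $\sigma$ and apply \eqref{eq:replace} to each summand, to obtain
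\begin{equation}\label{eq:tele}
\EE\Bigl\langle\sigma,\prod_{i\ge1}f^i-e^{-\Lambda}\Bigr\rangle\le o(1)+\sum_{i\ge1}\EE\av{(X^i-1)_+}+\EE\Bigl\langle\min\Bigl(\Lambda,\frac{\Lambda^2}{M-1}\Bigr)\Bigr\rangle .
\end{equation}

At a given vertex, $(X^i-1)_+$ is at most the number of neighboring points of color $i$ that are accompanied by another one of color $i$. Averaged over colorings, this number equals the average of $X^i\one_{X^0\ge1}$. So the sum in \eqref{eq:tele} is at most $\EE\av{P\one_{X^0\ge1},\sum_{i\ge1}\nu^i}\le\omega(T/M)$. By \eqref{eq:UI}, the last term is at most $T\sqrt M/(M-1)+\omega(T/\sqrt M)$.

Finally, $f$ differs from $\prod_{i\ge1}f^i$ only at vertices that have a point of their own or a neighboring point of color $0$. These form an expected fraction at most $T/d+T/M$ of $V$.
\end{proof}

\subsection{A variational inequality}

We write $X\gtrsim X'$ when $\liminf_{M\to\infty}\liminf_{d\to\infty}(X-X')\ge0$, with all other parameters held fixed.

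\begin{prop}[The variational inequality]\label{prop:var}
Let $z(t)$ be a fixed positive step function on $[0,T]$. Let $\theta_t:V\to\mathbb R$ be a measurable function of $t$ and $Y$, bounded uniformly in $d$ and $M$. Then
\begin{equation}\label{eq:var}
R\gtrsim\frac1n\,\EE\int_0^T\log z(t)\,dK_t+\EE\int_0^T\Bigl(\av{\theta_t,\dot a_t}+1-\bigl\langle e^{\theta_t}\bigl(1+(z(t)-1)e^{-\Lambda_t}\bigr)\bigr\rangle\Bigr)dt .
\end{equation}
For any fixed $0<y<1$, we may add to the right side the quantity
\begin{equation}\label{eq:tail}
\frac{\log(1+y)}n\,\EE[K_\infty-K_T]+\log(1-y)\,\EE\av{f_T}.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=1-1/M$, and set
\[
W=\sum_{(u,t)}\bigl(\theta_t(u)+f_{t-}(u)\log z(t)\bigr)-\kappa n\int_0^T\bigl\langle e^{\theta_t}(1+(z(t)-1)f_t)-1\bigr\rangle\,dt,
\]
where the sum is over the points of nonzero color with $t\le T$. Under $\PP$, given $Y$, these points arrive at rate $\kappa/d$ at each vertex, and the summands are bounded and predictable. Thus $e^W$ is the terminal value of an exponential martingale, and $\EE_\PP e^W=1$. By \eqref{eq:entropy}, $R\ge\EE W/n$.

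The sum in $W$ has expectation $n\EE\int\av{\theta_t,\dot a_t}dt+\kappa\EE\int\log z\,dK_t$. In the integral, we may condition on $Y$ and apply Proposition~\ref{prop:poisson}. Replacing $\kappa$ by $1$ costs $O(1/M)$ in $\EE W/n$, since $\EE K_T\le Tn$. This proves \eqref{eq:var}.

For the last assertion, add $(K_\infty-K_T)\log(1+y)+n\av{f_T}\log(1-y)$ to $W$. By Lemma~\ref{lem:super}, with $c=0$ and $\lambda=-\log(1-y)$, we still have $\EE_\PP e^W\le1$.
\end{proof}

When $z(t)\le1$, a deterministic choice of $\theta$ suffices.

\begin{lemma}[Suppressing peaks]\label{lem:low}
On an interval where $z(t)=z\le1$, take $\theta_t=-\log(1+(z-1)e^{-t})$. The contribution of this interval to the second term of \eqref{eq:var} is at least $(1-1/M)\int\theta_t\,dt$.
\end{lemma}

\begin{proof}
By convexity, $\EE\av{e^{-\Lambda_t}}\ge e^{-t}$. Hence $\EE\av{e^{\theta_t}(1+(z-1)e^{-\Lambda_t})}\le1$. Also $\EE\av{a_t}=(1-1/M)t$.
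\end{proof}

\subsection{Counting by the number of peaks}

When $z>1$, peaks can be favored unevenly across the graph, and $\theta$ must depend on $Y$. The following inequality is where the threshold $z=2$ enters.

\begin{lemma}[The dilogarithm potential]\label{lem:potential}
Fix $0<y<1$. For $\Lambda:V\to[0,\infty)$, put $A=ye^{-\Lambda}$ and
\[
\Phi(\Lambda)=\av{\Li_2(A)}-\frac1{2Nd}\sum_{v}\sum_{u\sim v}\Li_2(A_uA_v),\qquad
\varphi_v=\frac1d\sum_{u\sim v}\log\frac{1-A_v}{1-A_uA_v}.
\]
Then $\Phi\ge0$, $\Phi(0)=-\Li_2(-y)$, and $N\,\partial\Phi/\partial\Lambda_v=\varphi_v$. Moreover,
\[
\av{(1+A)\,e^{P\varphi}}\le1 .
\]
\end{lemma}

\begin{proof}
The first three claims follow from $A_uA_v\le A_v$, from the identity $\Li_2(y)+\Li_2(-y)=\frac12\Li_2(y^2)$, and from $y\Li_2'(y)=-\log(1-y)$.

For the last claim, let $v$ be a uniform vertex, and let $u$ and $u'$ be independent uniform neighbors of $v$. Jensen's inequality shows that $\av{(1+A)e^{P\varphi}}$ is at most the mean of
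\[
\frac{(1+A_u)(1-A_v)}{1-A_{u'}A_v}.
\]
For fixed $v$, both $1+A_u$ and $1/(1-A_uA_v)$ are increasing functions of $A_u$. By Chebyshev's sum inequality, the mean does not decrease when we replace $u'$ by $u$. The pair $(u,v)$ is exchangeable, and
\[
(1+A_u)(1-A_v)+(1+A_v)(1-A_u)=2(1-A_uA_v),
\]
so the resulting mean is exactly $1$.
\end{proof}

\begin{prop}[Upper bound for $c_k$]\label{prop:upk}
If $\mathcal E=\{K_\infty=k\}$ and $k/n\to x<\infty$, then $\liminf R\ge I(x)$.
\end{prop}

\begin{proof}
Fix $0<z<2$, and apply Proposition~\ref{prop:var} with $z(t)=z$. If $z\le1$, then $K_T\le k$ and Lemma~\ref{lem:low} give
\[
\liminf R\ge x\log z-\int_0^T\log(1+(z-1)e^{-t})\,dt .
\]
As $T\to\infty$, the right side tends to $x\log z+\Li_2(1-z)$.

If $z>1$, put $y=z-1$, and take $\theta_t=P\varphi$, where $\varphi$ is evaluated at $\Lambda_t$. Then $\log(1-y)\le\theta_t\le0$. By Lemma~\ref{lem:potential},
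\[
\int_0^T\av{\theta_t,\dot a_t}\,dt=\int_0^T\av{\varphi,\dot\Lambda_t}\,dt=\Phi(\Lambda_T)-\Phi(0)\ge\Li_2(1-z),
\]
and the rest of the integrand in \eqref{eq:var} is nonnegative. Adding \eqref{eq:tail} yields
\[
R\gtrsim x\log z+\Li_2(1-z)+\log(2-z)\,\EE\av{f_T}.
\]
Since $f_t$ is nonincreasing, Lemma~\ref{lem:super} with parameters $(0,\frac12,\log2)$ gives $\EE_\PP e^{nT\av{f_T}/2}\le2^n$. So $\EE\av{f_T}\le2(C+\log2)/T$ by \eqref{eq:entropy}. Let $T\to\infty$, and take the supremum over $z$.
\end{proof}

\subsection{Counting by the pinnacle set}

We need one more elementary inequality.

\begin{lemma}[An edge inequality]\label{lem:edge}
For $0<c\le1$ and $m:V\to[0,\infty)$,
\[
\av{m\log m}+\tfrac12\av{m,Pm}\ge(1+c+\log c)\av m-c-c^2/2 .
\]
\end{lemma}

\begin{proof}
It suffices to prove that $h(p)+h(q)+c(p-1)(q-1)\ge0$ for $p,q\ge0$, and to average over edges $uv$ with $p=m_u/c$ and $q=m_v/c$. We may assume that $p=1+s>1>q$ and $c=1$. The minimum of $h(q)+sq$ is $1-e^{-s}$, so the expression is at least $h(1+s)+1-e^{-s}-s$. This function and its derivative vanish at $s=0$, and its second derivative is $1/(1+s)-e^{-s}\ge0$.
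\end{proof}

Define $J(b)=b^2/2$ for $0\le b\le1$, and $J(b)=2b-3/2-b\log b$ for $1\le b\le3/2$.

\begin{prop}[Upper bound for $p_{T_k}$]\label{prop:upS}
If $\mathcal E=\{\Pin(w)=T_k\}$ and $k/n\to x\in[0,\infty]$, then
\[
\liminf R\ge J(\min(x,3/2))+\Li_2(e^{-x}).
\]
\end{prop}

\begin{proof}
Let $b=\min(x,3/2)$. Take $T>2$, with $T>x$ if $x$ is finite. Under $\QQ$, the count $K_t$ is the smaller of $k$ and the number of vertices reached by time $t$. Hence $\EE K_t/n\to\min(t,x)$.

Fix $L,\ell>1$. For $t>x$, take $z(t)=1/L$ and choose $\theta_t$ as in Lemma~\ref{lem:low}. For $b<t\le x$, take $z(t)=1$ and $\theta_t=0$. If $b>0$, then on $[0,b]$ take
\[
z(t)=L,\qquad\theta_t=\log\frac{m+1/\ell}{bL}+\min(\Lambda_t,\ell),\qquad\text{where }m=\min(a_b,\ell).
\]
The first term of \eqref{eq:var} tends to $b\log L$. On $[0,b]$, we have
\[
e^{\theta_t}\bigl(1+(L-1)e^{-\Lambda_t}\bigr)\le\frac{m+1/\ell}b+\frac{(\ell+1)e^\ell}{bL},
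\]
and $\EE\av m\le b$. Also $a_b\log(m+1/\ell)\ge m\log m$. With $\tilde a_t=\min(a_t,\ell)$, we have $\min(\Lambda_t,\ell)\ge P\tilde a_t$, and so
\[
\int_0^b\av{\min(\Lambda_t,\ell),\dot a_t}\,dt\ge\int_0^b\av{P\tilde a_t,d\tilde a_t}=\tfrac12\av{m,Pm}.
\]
Up to errors absorbed by $\gtrsim$, the first term of \eqref{eq:var} and the interval $[0,b]$ therefore contribute at least
\[
\EE\bigl[\av{m\log m}+\tfrac12\av{m,Pm}\bigr]-b\log b-1/\ell-(\ell+1)e^\ell/L .
\]
By \eqref{eq:UI}, $b\ge\EE\av m\gtrsim b-\omega(T/\ell)$. Apply Lemma~\ref{lem:edge} with $c=\min(b,1)$, and let $L\to\infty$ and then $\ell\to\infty$. The contribution is at least $J(b)$ in the limit. The interval $(x,T]$ contributes at least $-\int_x^T\log(1-e^{-t})\,dt$, which tends to $\Li_2(e^{-x})$ as $T\to\infty$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now construct labelings with almost the desired peaks, and then correct them. Put $\varepsilon=(\log d)^{-2}$.

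\subsection{Removing unwanted peaks}

In this subsection we view a labeling as a list of the vertices in decreasing order of label. A peak is then a vertex with no earlier neighbor.

\begin{lemma}[Removing peaks]\label{lem:repair}
The following hold uniformly in $k\ge1$.
\begin{enumerate}
\item[(a)] At most $e^{o(n)}c_k(G)$ labelings have between $k$ and $k+3\varepsilon n$ peaks.
\item[(b)] At most $e^{o(n)}p_{T_k}(G)$ labelings have a pinnacle set consisting of $T_k$ and at most $3\varepsilon n$ other labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ be a maximal set of vertices at mutual distance at least $5$. Every vertex is within distance $4$ of $D_0$, and $|D_0|\le2n/\sqrt d$ by Lemma~\ref{lem:sparse}. Fix $o\in D_0$. From any other vertex of $D_0$, walk $5$ steps toward $o$ and then at most $4$ steps to $D_0$. This reaches a vertex of $D_0$ that is strictly closer to $o$. The union of these walks is a set $D\supseteq D_0$ of size at most $9|D_0|$, which induces a connected graph of diameter at most $18\diam G$.

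Take a list $\pi$ of the kind being counted. In case (a), if $\pi$ has $p$ peaks, choose $p-k+1$ of them and put $k_0=0$. In case (b), choose all the peaks after the first $k$ and put $k_0=k$. Join each chosen peak, and also the first vertex of $\pi$, to $D$ by a shortest path. Together with $D$, these paths form a connected set $B$. For large $d$, its size is at most $m=\lceil16\varepsilon n\rceil$. Divide $B$ into layers by distance, within $B$, from the first vertex of $\pi$. There are at most $L=18\diam G+9$ layers.

Arrange the vertices of $B$ that are not among the first $k_0$ of $\pi$ layer by layer, in uniformly random order within each layer. Move them, one at a time and by adjacent transpositions, to positions $k_0+1,k_0+2,\dots$. At the end, no moved vertex is a peak, except for the first vertex of $\pi$ in case (a). No unmoved vertex has become a peak. In case (b), the final list therefore has pinnacle set $T_k$, and we call it $\pi'$. In case (a), the final list has at most $k$ peaks. An adjacent transposition changes the number of peaks by at most one, so we may let $\pi'$ be the first list along the way with exactly $k$ peaks.

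Suppose that $\pi'$ is reached after $j$ vertices have completed their moves. Given $\pi'$ and $j$, there are at most $N^{j+2}$ possibilities for $\pi$. Indeed, it suffices to know the original positions of those $j$ vertices, and the old and new positions of any vertex in transit. For each such $\pi$, the random arrangement must begin with the $j$ vertices prescribed by $\pi'$. If $j_i$ of them lie in layer $i$, this has probability at most $1/\prod_i j_i!\le L^j/j!$. So the expected number of lists sent to a given $\pi'$ is at most
\[
N^2\sum_{j\le m}\frac{(NL)^j}{j!}\le N^2\Bigl(\frac{eNL}m\Bigr)^m=N^2e^{O(\varepsilon n\log d)}=e^{o(n)}.\qedhere
\]
\end{proof}

\subsection{Changing the rates}

If $G$ is bipartite, call a function on $V$ \emph{flat} if it is constant on each side. Otherwise, call it flat if it is constant. A flat function $g$ is constant on every neighborhood, $Pg$ is flat, and $P^2g=g$.

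\begin{defn}
Let $T=3\log\log d$. A \emph{schedule} consists of nonnegative flat functions $\alpha_t$ and $\beta_t$, piecewise continuous in $t$, such that
\[
\sup_{t\le T}\max_V(\alpha_t+\beta_t)\le d^{o(1)}\qquad\text{and}\qquad\int_0^T\max_V|\alpha_t-\beta_t|\,dt=o(\log d).
\]
Its \emph{profile} is the flat solution $F_t$ of
\[
F_0=1,\qquad\dot F=-F\cdot P\rho,\qquad\text{where }\rho=\alpha F+\beta(1-F).
\]
Its \emph{cost} is $H=\int_0^T\av{Fh(\alpha)+(1-F)h(\beta)}\,dt$.
\end{defn}

Given a schedule, let $\PP^*$ be the law under which points arrive at $u$ at rate $r_t(u)/d$. Here $r=\alpha f+\beta(1-f)$ up to time $T$, and $r=1$ afterward.

\begin{prop}[Following a schedule]\label{prop:track}
Suppose that a schedule has bounded cost and that $F_T=O(e^{-T})$.
\begin{enumerate}
\item[(a)] For $t\le T$, we have $\EE^*\bigl|K_t/n-\int_0^t\av{\alpha F}\,ds\bigr|=o(\varepsilon)$. Also $\EE^*[K_\infty-K_T]=o(\varepsilon n)$.
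\item[(b)] If $\PP^*(\mathcal E)\to1$, then $\PP(\mathcal E)\ge\exp(-(H+o(1))n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=d^{o(1)}$ bound the rates $r$, and put $\Delta=P(f-F)$ and $\gamma=P(\alpha-\beta)$. By flatness, $Pr=P\rho+\gamma\Delta$. The value $f(v)$ drops to zero at rate $f(v)(Pr(v)+r(v)/d)$. So $f-F$ has drift $-(f-F)P\rho-f\gamma\Delta-fr/d$, and $\Delta$ has drift
\[
-\rho\Delta-P(f\gamma\Delta)-P(fr)/d .
\]
A point at $u$ changes $\Delta(v)$ by at most $dP^2(u,v)+P(u,v)$. By Lemma~\ref{lem:sparse}, the squared norms of the jumps accumulate at rate at most
\[
\frac{2L}{dN}\bigl(d^2\tr P^4+\tr P^2\bigr)\le\frac{6L}{\sqrt d}.
\]
Since $\rho\ge0$ and $|\Delta|\le1$, it follows that
\[
\frac{d}{dt}\EE^*\|\Delta\|^2\le2\max_V|\alpha-\beta|\cdot\EE^*\|\Delta\|^2+8L/\sqrt d .
\]
Gr\"onwall's inequality gives $\EE^*\|\Delta_t\|^2\le d^{-1/2+o(1)}$ for $t\le T$. For flat $g$ we have $\av{g,f-F}=\av{Pg,\Delta}$, and hence
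\begin{equation}\label{eq:track}
\EE^*|\av{g,f_t-F_t}|\le d^{-1/4+o(1)}\max_V|g| .
\end{equation}

The process $K_t-n\int_0^t\av{\alpha f}ds$ is a martingale with variance at most $LTn$, and $n\ge\sqrt d/2$. With \eqref{eq:track}, this proves the first part of (a). A vertex with $f_T=1$ later becomes a peak with probability $1/(d+1)$. Thus $\EE^*[K_\infty-K_T]\le n\EE^*\av{f_T}=O(n(\log d)^{-3})$.

The relative entropy of $\PP^*$ with respect to $\PP$ is $n\EE^*\int_0^T\av{h(r_t)}dt$, which equals $(H+o(1))n$ by \eqref{eq:track}. It is also at least $-\PP^*(\mathcal E)\log\PP(\mathcal E)-\log2$. This proves (b).
\end{proof}

\subsection{Three schedules}

It remains to choose the rates. Each schedule below is defined for all $t>0$. Since $h\ge0$, we may bound its cost by integrating over $[0,\infty)$. If $\alpha=z\beta$ and $\av\rho=1$, this gives
\begin{equation}\label{eq:cost}
H\le\log z\int_0^\infty\av{\alpha F}\,dt+\int_0^\infty\av{\rho\log\beta}\,dt .
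\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:k}]
The upper bound is Proposition~\ref{prop:upk}. For the lower bound, put $x_d=k/n+2\varepsilon$. We will find a schedule with
\[
\int_0^\infty\av{\alpha F}\,dt=x_d\qquad\text{and}\qquad H\le I(x)+o(1),
\]
for which $F_t$ and $\alpha_tF_t$ are $O(e^{-t})$ when $t\ge T$. By Proposition~\ref{prop:track}, the probability under $\PP$ of having between $k$ and $k+3\varepsilon n$ peaks is then at least $\exp(-(I(x)+o(1))n)$. Lemma~\ref{lem:repair}(a) gives the result.

First suppose that $x\le2\log2$. Choose $z$ with $z\log z/(z-1)=x_d$. For large $d$, we have $(\log d)^{-3}\le z\le2+o(1)$. Set
\[
\beta_t=\frac1{1+(z-1)e^{-t}}\qquad\text{and}\qquad\alpha_t=z\beta_t .
\]
These rates are $O((\log d)^3)$, and $\int_0^T|\alpha-\beta|\,dt=O(T+|\log z|)$, so they form a schedule. Its profile is $F_t=e^{-t}$, with $\rho=1$, and $\int_0^\infty\alpha F\,dt=x_d$. By \eqref{eq:cost},
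\[
H\le x_d\log z+\Li_2(1-z)=I(x)+o(1).
\]

Now suppose that $x>2\log2$ and that $G$ is bipartite. Its two sides have equal size. For $\sigma\ge1$, define $s_1(t)$ and $s_2(t)$ by
\[
s_1+s_2=2t\qquad\text{and}\qquad\sinh(s_1/2)=\sigma\sinh(s_2/2),
\]
and put $A_i=e^{-s_i}$. On side $i$, take
\[
\beta_i=\frac{1-A_i}{1-A_1A_2}\le1\qquad\text{and}\qquad\alpha_i=2\beta_i .
\]
Differentiating the defining equations gives $\dot s_1=(1+A_2)\beta_1$ and $\dot s_2=(1+A_1)\beta_2$. Hence the profile is $A_2$ on side $1$ and $A_1$ on side $2$, and $\rho=\dot s_i$ on side $i$. Also $0\le s_1-s_2\le2\log\sigma$, so $A_i\le\sigma e^{-t}$. It follows that
\[
\int_0^\infty\av{\alpha F}\,dt=\int_0^\infty\Bigl(\frac{A_2\dot s_1}{1+A_2}+\frac{A_1\dot s_2}{1+A_1}\Bigr)dt
\]
is continuous in $\sigma$. It equals $2\log2$ at $\sigma=1$. It tends to infinity with $\sigma$, because $s_2(t)\to0$ and $s_1(t)\to2t$ for each fixed $t$. So it equals $x_d$ for some $\sigma=O(1)$.

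Finally, $\log\beta_i$ is the partial derivative with respect to $s_i$ of
\[
\Li_2(A_1)+\Li_2(A_2)-\Li_2(A_1A_2),
\]
which falls from $\pi^2/6$ to $0$ as $t$ runs over $[0,\infty)$. By \eqref{eq:cost}, $H\le x_d\log2-\pi^2/12=I(x)+o(1)$. This proves Theorem~\ref{thm:k}, and Theorem~\ref{thm:one} is the case $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Write $\Psi(x)=x^2/2+\Li_2(e^{-x})$. The first equality in (a) is Lemma~\ref{lem:raise}, and the upper bound is Proposition~\ref{prop:upS}. For the lower bound, put $b=k/n+2\varepsilon$ and take
\[
(\alpha_t,\beta_t)=\begin{cases}(e^t,\,0)&\text{if }t\le b,\\(0,\,1/(1-e^{-t}))&\text{if }t>b.\end{cases}
\]
Since $2\varepsilon\le b\le2$, this is a schedule. Again $F_t=e^{-t}$ and $\rho=1$, and
\[
H\le\int_0^bt\,dt-\int_b^\infty\log(1-e^{-t})\,dt=\Psi(b).
\]
Under $\PP^*$, every point in $[0,b]$ is a peak point, and none in $(b,T]$ is. By Proposition~\ref{prop:track}(a), with probability tending to one the pinnacle set consists of $T_k$ and at most $3\varepsilon n$ other labels. Proposition~\ref{prop:track}(b) and Lemma~\ref{lem:repair}(b) complete the proof of (a).

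For (b), note that $\Psi'(x)=x+\log(1-e^{-x})$ is increasing and vanishes at $x=\log2$. So $\Psi$ has a unique minimum, namely
\[
\Psi(\log2)=\tfrac12(\log2)^2+\Li_2(1/2)=\pi^2/12<0.83 .
\]
By Lemma~\ref{lem:raise}, it remains to check that the bound in Proposition~\ref{prop:upS} exceeds $\pi^2/12$ for all $x>1$. On $[1,3/2]$ that bound starts at $\Psi(1)$ and has derivative $1-\log x+\log(1-e^{-x})>0$. For $x\ge3/2$ it is at least $J(3/2)>0.89$.
\end{proof}

\section{Further questions}\label{sec:conclude}

Our theorems determine the leading term in the exponent, and nothing finer.

\begin{question}
What is the next term in the expansion of $\log(c_1(Q_d)/N!)$? Is there an asymptotic formula for $c_1(Q_d)$ itself?
\end{question}

Theorem~\ref{thm:S} treats only the sets $T_k$. The schedules above suggest comparing $p_S(G)/N!$ with a product over the labels, in which the label $N-sn$ contributes $e^{-s}$ if it lies in $S$ and $1-e^{-s}$ otherwise.

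\begin{question}
For which sets $S$ does this product give $p_S(Q_d)/N!$ up to a factor $e^{o(n)}$? What replaces it for the other sets?
\end{question}

Beyond $x=2\log2$, our construction treats the two sides of a bipartite graph differently, and so it does not apply to other graphs.

\begin{question}
Which locally sparse sequences attain the bound of Theorem~\ref{thm:k} when $x>2\log2$?
\end{question}

Finally, our arguments need large degree, and they do not locate the peaks. In particular, they do not settle the conjecture of Burdzy and Pal \cite{BP} on the distance between two peaks on a two-dimensional torus. The same problem can be posed for the cube.

\begin{question}
In a random labeling of $Q_d$ with exactly two peaks, is the distance between the peaks of order $d$?
\end{question}

\end{document}
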